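\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, enumerate, hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\core}{\mathfrak{C}(\mathcal{N})}

\begin{document}

\title{\bf A short proof that the Levi core determines Property ($P$)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Treuer showed that the boundary of a smooth, bounded pseudoconvex domain in $\C^n$ has Catlin's Property ($P$) exactly when the support of its Levi core does. We give a short, self-contained proof: a minimal compact set of directions on which Property ($P$) fails must lie in the core. No stratification of the boundary and no potential theory is needed. The proof also shows that the Hessian bound only has to be checked on the vectors of the core.
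\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{Keywords. Property ($P$), Levi core, $\overline{\partial}$-Neumann operator, compactness}
\footnotetext{Mathematics Subject Classification. Primary 32W05}}

\section{Introduction}

Throughout, $\Omega$ is a bounded pseudoconvex domain in $\C^n$ with $C^\infty$ boundary $b\Omega$. Catlin's Property ($P$) asks for uniformly bounded functions with arbitrarily large complex Hessians near $b\Omega$. It implies compactness of the $\overline{\partial}$-Neumann operator $N_1$, and it holds on domains of finite type \cite{Ca84}; see \cite{St10} for a full account. Recent preprints \cite{WaYuZh26, Yu26} show that it is not necessary for compactness. It remains the standard way to prove compactness, so it is useful to know on how small a set it has to be verified.

Sibony \cite{Si87} studied Property ($P$) on arbitrary compact sets, and his results together with Catlin's show that only the points of infinite type matter. A smaller set comes from the Levi core $\core$ of Dall'Ara and Mongodi \cite{DaMo23}. To form the core, one starts with all Levi null vectors, discards those that are not tangent to the set of points carrying a nonzero one, and repeats until nothing changes. The points at which a nonzero vector survives form its support $S_{\core}$. Treuer \cite{Tr22} proved that conditions (i) and (ii) below are equivalent. This note gives an elementary proof of his theorem, which yields condition (iii) at no extra cost.

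\begin{theorem}\label{main}
For a smooth, bounded pseudoconvex domain $\Omega\subset\C^n$, the following are equivalent.
\begin{enumerate}[\rm (i)]
\item $b\Omega$ satisfies Property ($P$).
\item $S_{\core}$ satisfies Property ($P$).
\item For every $M>0$ there is a $C^2$ function $\lambda$ on a neighborhood of $S_{\core}$ with $0\le\lambda\le1$ and
$$
\sum_{j,k=1}^n\frac{\partial^2\lambda}{\partial z_j\partial\overline{z}_k}(p)\,w_j\overline{w}_k\ge M|w|^2,\qquad p\in S_{\core},\quad w\in\core_p .
$$
\end{enumerate}
\end{theorem}

As in \cite{Tr22}, we obtain a strengthening of a criterion of Boas \cite{Bo88} and Sibony \cite{Si87}.

\begin{cor}\label{measure}
If $S_{\core}$ has two-dimensional Hausdorff measure zero, then $b\Omega$ satisfies Property ($P$) and $N_1$ is compact.
\end{cor}

The proof in \cite{Tr22} splits $b\Omega\setminus S_{\core}$ into countably many layers and places each layer locally in a submanifold of holomorphic dimension zero. It then invokes two results of Sibony: compact subsets of such submanifolds have Property ($P$), and so does a compact set that is a countable union of compact sets having it \cite[Propositions 1.12 and 1.9]{Si87}. The second result is proved with Jensen measures, Edwards' duality theorem and the Baire category theorem. The extension to Property ($P_q$) by Dall'Ara, Mongodi and Treuer \cite{DaMoTr25} follows the same plan, and its appendix gives a detailed proof of the countable union theorem. See also \cite{GuStTr23} for a refinement in terms of smaller, modified cores.

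Our proof uses none of these tools. We fix the size $M$ of the Hessian and pass to a minimal compact set of unit vectors on which no function bounded by $1$ has Hessian greater than $M$. Minimality forces these vectors to be Levi null and tangent to their own set of base points, so they are never discarded.

Two ingredients are borrowed. Enlarging a Hessian by adding multiples of a defining function, and of squares of functions vanishing on a given set, goes back to Catlin \cite{Ca84} and Sibony \cite{Si87}. That a distribution tangent to its own support lies in the core is observed in \cite[Lemma 2.12]{DaMo23}. The closest precedents for the argument as a whole are also in \cite{DaMo23}. Theorem 1.3 there carries a differential inequality for D'Angelo forms from the core to all Levi null vectors, and Theorem 3.13 places local maximum sets in the support of the core.

We end with a remark on Property ($P_q$) and an example illustrating condition (iii).

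\section{Property ($P$), the Levi core and minimal bad sets}

All functions are real valued. For a function $u$ that is $C^2$ near $p\in\C^n$, and for $w\in\C^n$, write
$$
\partial u(p,w)=\sum_{j=1}^n\frac{\partial u}{\partial z_j}(p)\,w_j,\qquad
H_u(p,w)=\sum_{j,k=1}^n\frac{\partial^2u}{\partial z_j\partial\overline{z}_k}(p)\,w_j\overline{w}_k .
$$
Let $\Sph$ be the unit sphere of $\C^n$ and let $\pi(p,w)=p$.

\begin{definition}
A compact set $K\subset\C^n$ satisfies Property ($P$) if, for every $M>0$, some $C^2$ function $\lambda$ on a neighborhood $U$ of $K$ has $0\le\lambda\le1$ and $H_\lambda\ge M$ on $U\times\Sph$.
\end{definition}

Next we recall the Levi core. Fix a defining function $\rho\in C^\infty(\C^n)$ for $\Omega$, and identify $(p,w)$ with the vector $\sum_j w_j\,\partial/\partial z_j$ at $p$. Pseudoconvexity means that $H_\rho(p,w)\ge0$ whenever $p\in b\Omega$ and $\partial\rho(p,w)=0$. The Levi null distribution is
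$$
\N=\{(p,w)\in b\Omega\times\C^n:\ \partial\rho(p,w)=0,\ H_\rho(p,w)=0\}.
$$
The support $S_{\mathcal D}$ of a distribution $\mathcal D$ is the set of points $p$ whose fiber $\mathcal D_p$ is not $\{0\}$. For $A\subset b\Omega$, the complexified $C^\infty$-Zariski tangent space $\C T_pA$ consists of the vectors in $\C T_pb\Omega$ that annihilate every smooth function on $b\Omega$ vanishing on $A$. Following \cite{DaMo23}, put $\N^0=\N$, put $\N^{\alpha+1}_p=\N^\alpha_p\cap\C T_pS_{\N^\alpha}$, and take intersections at limit ordinals. Since smooth functions on $b\Omega$ extend smoothly to $\C^n$, the successor step reads
\begin{equation}\label{derived}
\N^{\alpha+1}=\{(p,w)\in\N^\alpha:\ \partial f(p,w)=0\text{ for all }f\in C^\infty(\C^n)\text{ vanishing on }S_{\N^\alpha}\}.
\end{equation}
The sets $\N^\alpha$ are closed and decreasing, and their eventual value is the Levi core $\core$. Its support is the image under $\pi$ of its set of unit vectors, and so is compact.

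We will work with one value of $M$ at a time, and with sets of vectors in place of sets of points.

\begin{definition}\label{good}
Let $M>0$. A compact set $E\subset b\Omega\times\Sph$ is {\bf $M$-good} if there is $\lambda\in C^2(\C^n)$ with $|\lambda|<1$ on $\C^n$ and $H_\lambda>M$ on $E$. Otherwise $E$ is {\bf $M$-bad}.
\end{definition}

The empty set is $M$-good. Moreover,
\begin{equation}\label{local}
\text{$E$ is $M$-good if some $\lambda$, $C^2$ near $\pi(E)$, has $|\lambda|<1$ on $\pi(E)$ and $H_\lambda>M$ on $E$.}
\end{equation}
To see this, replace $\lambda$ by $\chi\lambda$, where $\chi$ is a smooth function with $0\le\chi\le1$ that equals $1$ near $\pi(E)$ and has compact support in the open set $\{|\lambda|<1\}$.

\begin{lem}\label{existence}
Every $M$-bad set contains an $M$-bad set that is minimal under inclusion.
\end{lem}

\begin{proof}
Let $\{E_i\}$ be a nonempty chain of $M$-bad sets, and let $\lambda\in C^2(\C^n)$ with $|\lambda|<1$. The compact sets $E_i\cap\{H_\lambda\le M\}$ are nonempty and nested, so they have a common point. Hence $\bigcap_iE_i$ is $M$-bad, and Zorn's lemma applies.
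\end{proof}

\begin{lem}\label{rigidity}
Let $E$ be a minimal $M$-bad set. If $\varphi\in C^2(\C^n)$ vanishes on $\pi(E)$ and $H_\varphi\ge0$ on $E$, then $H_\varphi=0$ on $E$.
\end{lem}

\begin{proof}
Otherwise $E\cap\{H_\varphi=0\}$ is a proper compact subset of $E$, and is therefore $M$-good. Choose $\lambda$ for this subset as in Definition \ref{good}. Then $H_\varphi>0$ on the compact set $B=E\cap\{H_\lambda\le M\}$. So, for large $t>0$,
$$
H_{\lambda+t\varphi}=H_\lambda+tH_\varphi>M
$$
on $B$. The same inequality holds on $E\setminus B$, where $H_\lambda>M$ and $H_\varphi\ge0$. On $\pi(E)$ we have $|\lambda+t\varphi|=|\lambda|<1$. By \eqref{local}, $E$ is $M$-good, a contradiction.
\end{proof}

\section{Proofs of the main results and an example}

\begin{proof}[Proof of Theorem \ref{main}]
The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) follow by restriction. Assume (iii). It suffices to show that $b\Omega\times\Sph$ is $M$-good for every $M>0$. Indeed, if $\lambda$ is as in Definition \ref{good} for this set, then $H_\lambda>M$ on $U\times\Sph$ for some neighborhood $U$ of $b\Omega$, and $(1+\lambda)/2$ takes values in $[0,1]$ and has Hessian greater than $M/2$ there.

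Suppose then that $b\Omega\times\Sph$ is $M$-bad for some $M$, and let $E$ be a minimal $M$-bad subset, given by Lemma \ref{existence}. If $f\in C^\infty(\C^n)$ vanishes on $\pi(E)$, then on $E$
$$
H_{f^2}=2|\partial f|^2+2fH_f=2|\partial f|^2\ge0 .
$$
Lemma \ref{rigidity} with $\varphi=f^2$ therefore gives
\begin{equation}\label{tangent}
\partial f=0\text{ on }E\quad\text{for every $f\in C^\infty(\C^n)$ vanishing on }\pi(E).
\end{equation}
In particular $\partial\rho=0$ on $E$, so $H_\rho\ge0$ on $E$ by pseudoconvexity. Lemma \ref{rigidity} with $\varphi=\rho$ now gives $H_\rho=0$ on $E$. Thus $E\subset\N^0$.

If $E\subset\N^\alpha$, then $\pi(E)\subset S_{\N^\alpha}$ because $E$ consists of nonzero vectors, and so $E\subset\N^{\alpha+1}$ by \eqref{derived} and \eqref{tangent}. The inclusion also passes to the intersections at limit ordinals. Hence $E\subset\core$.

Finally, let $\lambda$ be given by (iii) for the constant $4M$. Then $|\lambda/2|<1$ on $\pi(E)$ and $H_{\lambda/2}\ge2M>M$ on $E$. By \eqref{local}, $E$ is $M$-good. This contradiction proves (i).
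\end{proof}

\begin{proof}[Proof of Corollary \ref{measure}]
We use a standard construction in one variable. Let $K\subset\C$ be a compact set of area zero, contained in an open disc $D$. Take $\chi\in C_c^\infty(D)$ equal to $1$ near $K$, and set
$$
u(z)=\frac2\pi\int_D\log|z-\zeta|\,\chi(\zeta)\,dA(\zeta).
$$
Then $u$ is smooth and $u_{z\overline z}=\chi$. By the Cauchy--Schwarz inequality, $|u|\le C_D\|\chi\|_{L^2}$ on $K$, and $\|\chi\|_{L^2}$ can be made as small as we wish. Thus, for every $\varepsilon>0$, there is $u\in C^\infty(\C)$ with
\begin{equation}\label{planar}
u_{z\overline z}=1\quad\text{and}\quad|u|<\varepsilon\quad\text{near }K.
\end{equation}

The coordinate projections of $S_{\core}$ have area zero, since Lipschitz maps preserve sets of Hausdorff measure zero. Choose $u_j$ as in \eqref{planar} for the $j$th projection, with $\varepsilon=1/(2nM)$. Near $S_{\core}$, the function $\lambda=\frac12+M\sum_ju_j(z_j)$ satisfies $0\le\lambda\le1$ and $H_\lambda(p,w)=M|w|^2$. So (ii) holds, and $b\Omega$ satisfies Property ($P$). By Catlin's theorem \cite{Ca84}, Property ($P$) for $b\Omega$ implies that $N_1$ is compact.
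\end{proof}

\begin{remark}
The same proof gives \cite[Theorem 1.3]{DaMoTr25}: $b\Omega$ satisfies Property ($P_q$) if and only if the support of the Levi $q$-core does. Replace $\Sph$ by the Grassmannian of complex $q$-planes $W\subset\C^n$, and put $H_u(p,W)=\sum_{j=1}^qH_u(p,e_j)$ for an orthonormal basis $e_1,\dots,e_q$ of $W$. Property ($P_q$) is Property ($P$) for this $H_u$. The $q$-core is obtained from the $q$-planes in $\N$ by repeatedly discarding those not tangent to the current support. Lemmas \ref{existence} and \ref{rigidity} are unchanged. In the proof of the theorem, $H_{f^2}(p,W)=2\sum_j|\partial f(p,e_j)|^2$ on $E$, and then $H_\rho(p,W)$ is a sum of nonnegative terms. So the planes in $E$ are again Levi null and tangent to $\pi(E)$, and hence belong to the $q$-core.
\end{remark}

The functions in (iii) need not be strictly plurisubharmonic anywhere, which can make them easier to write down than those in (ii).

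\begin{example}
Let $n=2$. Suppose that $\partial\rho/\partial z_2\ne0$ on $S_{\core}$ and that the projection $K$ of $S_{\core}$ to the $z_1$-plane has area zero. This covers the Hartogs domains described in \cite[Section 3]{Tr22} when the base of the weakly pseudoconvex set has area zero; for those domains Property ($P$) is known by other means \cite[Section 4.7]{St10}. A nonzero vector of the core satisfies $\partial\rho(p,w)=0$, so it has $w_1\neq0$. By compactness there is $c>0$ with $|w_1|^2\ge c|w|^2$ on $\core$. Take $u$ as in \eqref{planar} with $\varepsilon=c/(2M)$. Then
$$
\lambda(z_1,z_2)=\frac12+\frac Mc\,u(z_1)
$$
is as required in (iii), although it does not depend on $z_2$. Hence $b\Omega$ satisfies Property ($P$).
\end{example}

\end{document}
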